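\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\veps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THMBB}{Theorem (J. Bonet, P. Bonet)}

\title{Two problems on Fr\'echet spaces with few operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every infinite-dimensional Fr\'echet--Montel space, and in particular every infinite-dimensional nuclear Fr\'echet space, carries an operator which is not a scalar multiple of the identity plus a compact operator. To do so, we extend Vogt's criterion for the boundedness of all operators from $E$ to $F$, known for K\"othe spaces, to every Fr\'echet space $E$ which is not a prequojection.
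\end{abstract}

\maketitle

\section{Introduction}

The dynamical phenomena that can occur on a space depend on its supply of operators. On a Banach space, the Hahn--Banach theorem provides compact perturbations of multiples of the identity, and Argyros and Haydon \cite{AH} showed that there may be nothing else. A non-normable Fr\'echet space always has subspaces and quotients with a basis, so one expects more operators. But a space need not have a basis or a Schauder decomposition itself, and then it is not clear how to write down even one.

An operator, that is a continuous linear map, between Fr\'echet spaces $E$ and $F$ is {\bf bounded} (resp. {\bf compact}) if it maps some neighbourhood of zero onto a bounded (resp. relatively compact) set. We denote by $L(E,F)$ the space of all operators and by $LB(E,F)$ the subspace of bounded ones. Scalars are real or complex. Each space comes with an increasing fundamental sequence of seminorms $(\|\cdot\|_p)_{p\geq1}$, with closed unit balls $U_p$ in $E$ and $V_p$ in $F$. We put
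\[\|f\|_p^*=\sup_{x\in U_p}|f(x)|,\qquad E'_p=\{f\in E':\ \|f\|_p^*<+\infty\},\]
and similarly for $F$. When $F$ has a continuous norm, all its seminorms are taken to be norms. We solve two problems on the size of $L(E,F)/LB(E,F)$.

\subsection{The scalar-plus-compact problem}
In \cite{Bon}, Bonet asked for a non-normable Fr\'echet space on which every operator is a multiple of the identity plus a bounded operator, and he related this to other open questions on operators. An example has just been built from James-type sequence spaces \cite{BB}.

\begin{THMBB}
There is a separable non-normable Fr\'echet space with a continuous norm on which every operator has the form $\lambda I+S$ with $S$ bounded.
\end{THMBB}

This does not decide the problem for the classes of Fr\'echet spaces most used in analysis, namely nuclear, Schwartz and Montel spaces. On these spaces bounded operators are compact, so the question is whether they contain an analogue of the Argyros--Haydon space. We show that they do not.

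We call $E$ a {\bf prequojection} if
\begin{equation}\label{eq:P}\tag{P}
\forall p\ \exists q\geq p\ \forall m\ \exists C\ \forall f\in E'_p:\quad \|f\|_q^*\leq C\|f\|_m^*.
\end{equation}
Normable spaces satisfy \eqref{eq:P}. The condition comes from \cite{BD}, and it is known to mean that $E$ has no infinite-dimensional nuclear quotient with a basis and a continuous norm \cite{BD,OT}. Only \eqref{eq:P} itself will be used.

\begin{theorem}\label{thm:few}
Let $X$ be a Fr\'echet space such that $LB(X,X)$ has finite codimension in $L(X,X)$. Then $X$ is a prequojection with a continuous norm.
\end{theorem}

\begin{corollary}\label{cor:montel}
Every non-normable reflexive Fr\'echet space carries an operator which is not of the form $\lambda I+S$ with $S$ bounded. Every infinite-dimensional Fr\'echet--Montel space, in particular every infinite-dimensional nuclear Fr\'echet space, carries an operator which is not of the form $\lambda I+K$ with $K$ compact.
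\end{corollary}

By the theorem of \cite{BB}, ``prequojection'' cannot be replaced by ``Banach space'' in Theorem \ref{thm:few}, and reflexivity cannot be omitted from Corollary \ref{cor:montel}.

\subsection{Pairs of spaces between which all operators are bounded}
The relation $L(E,F)=LB(E,F)$ was studied systematically by Vogt \cite{V83}. Suppose that $F$ has a continuous norm. Testing the relation on rank one operators gives the following necessary {\bf condition (B)}: for every nondecreasing $\sigma:\NN\to\NN$ there is $k$ such that, for every $l$, there are $N$ and $C$ with
\[\|y\|_l\|f\|_k^*\leq C\max_{j\leq N}\|y\|_j\|f\|_{\sigma(j)}^*\qquad(y\in F,\ f\in E'_{\sigma(1)}).\]
Vogt proved that this condition is sufficient when $E$ is a K\"othe space of order $1$ or $F$ is a K\"othe space of order $\infty$. In these cases an operator can be examined one coordinate at a time. Our second result needs no coordinates, no approximation property and no nuclearity.

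\begin{theorem}\label{thm:pairs}
Let $E$ be a Fr\'echet space which is not a prequojection and let $F$ be a Fr\'echet space with a continuous norm. The following are equivalent:
\begin{enumerate}[(i)]
\item $L(E,F)=LB(E,F)$;
\item $LB(E,F)$ has finite codimension in $L(E,F)$;
\item $(E,F)$ satisfies {\rm (B)}.
\end{enumerate}
\end{theorem}

The assumption on $F$ costs nothing. If $F$ has no continuous norm, it contains a complemented copy of the space $\omega$ of all sequences \cite{BP}, and every non-normable $E$ admits an unbounded operator into $\omega$. The assumption on $E$ is needed. There are non-normable prequojections $X$ with a continuous norm \cite{BDH}, and for these \eqref{eq:P} shows that $(X,X)$ satisfies (B), although the identity is not bounded.

The proof goes through {\bf condition (S)}: for every $p$ there is $n\geq p$ such that, for all $l$ and all $m\geq p$, there are $j$ and $C$ with
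\[\|y\|_l\|f\|_n^*\leq C\max\big(\|y\|_n\|f\|_p^*,\ \|y\|_j\|f\|_m^*\big)\qquad(y\in F,\ f\in E'_p).\]
This is Vogt's splitting condition $(S_2^*)$. For nuclear spaces it holds whenever $\Ext^1(F,E)=0$, that is, whenever every exact sequence $0\to E\to G\to F\to0$ of Fr\'echet spaces splits \cite{V87}. For K\"othe spaces, a splitting condition together with an unbounded operator is known to produce a common basic subspace \cite{NT,DR}. Our argument gives a result of this kind without assuming a basis.

\begin{theorem}\label{thm:compl}
Let $X$ be a Fr\'echet space with a continuous norm which is not a prequojection. If $(X,X)$ satisfies {\rm (S)}, then $X$ has a complemented subspace isomorphic to an infinite-dimensional nuclear K\"othe space.
\end{theorem}

This has a consequence in linear dynamics. An operator is {\bf chaotic} if it has a dense orbit and its periodic points are dense. It is {\bf frequently hypercyclic} if some orbit visits each nonempty open set along a set of times of positive lower density. De la Rosa, Frerick, Grivaux and Peris \cite{DFGP} proved that a complex separable Fr\'echet space with a continuous norm and an unconditional Schauder decomposition supports an operator with both properties.

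\begin{corollary}\label{cor:chaos}
If the space $X$ of Theorem \ref{thm:compl} is complex and separable, it supports a chaotic and frequently hypercyclic operator. This applies to every complex infinite-dimensional nuclear Fr\'echet space $X$ with a continuous norm such that $\Ext^1(X,X)=0$.
\end{corollary}

The plan of the proof resembles that of Bayart's characterization of strongly structurally stable weighted shifts \cite{Bay}. There, a property which concerns all perturbations is turned into numerical inequalities by testing it on a single perturbation. That perturbation is a sum of bumps, each of which acts at one test point and is not felt at the others. The inequalities are then exploited through an alternative between two growth regimes. In Section 2 we carry out the first step with rank one operators as bumps. In this linear setting it is a gliding hump argument, and the inequalities it yields are those of Vogt. The main work is the second step, in Section 3. Its two regimes are suggested by the distinction between power series spaces of infinite and of finite type (see \cite{MV}).

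\section{Superposition of rank one operators}

In Sections 2 and 3, $F$ has a continuous norm. We write $f\otimes y$ for the operator $x\mapsto f(x)y$ and put $\|R\|_{k,l}=\sup_{x\in U_k}\|Rx\|_l$, so that $\|f\otimes y\|_{k,l}=\|y\|_l\|f\|_k^*$. A set $\mathcal R$ of operators is equibounded if $\bigcup_{R\in\mathcal R}R(U_k)$ is bounded for some $k$.

\begin{lemma}\label{lem:bumps}
If {\rm (B)} fails, then there is an equicontinuous sequence of rank one operators which is not equibounded, and $L(E,F)/LB(E,F)$ contains a linear copy of $\ell_\infty$.
\end{lemma}

\begin{proof}
Let $\sigma$ witness the failure of (B). By homogeneity, for each $k\geq\sigma(1)$ there is $l(k)$ with the following property. For all $N$ and $\veps>0$, some $R=f\otimes y$ with $f\in E'_{\sigma(1)}$ satisfies
\[\max_{j\leq N}\|R\|_{\sigma(j),j}\leq\veps,\qquad\|R\|_{k,l(k)}>1/\veps.\]
Let $(k_i,s_i)_{i\geq1}$ run through $\{k:k\geq\sigma(1)\}\times\NN$, taking each value infinitely often. We choose by induction such operators $R_i$ and test points $x_i\in U_{k_i}$ so that
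\begin{enumerate}[(a)]
\item $\|R_i\|_{\sigma(j),j}\leq2^{-i}$ for $j\leq i$;
\item $\|R_ix_{i'}\|_{l(k_{i'})}\leq2^{-i}$ for $i'<i$;
\item $\|R_ix_i\|_{l(k_i)}\geq iM_i$, where $M_i=1+\sum_{i'<i}\|R_{i'}\|_{k_i,l(k_i)}$.
\end{enumerate}
The number $M_i$ is finite because the functionals involved belong to $E'_{\sigma(1)}$. So (a), (b) and (c) hold as soon as $N$ is large and $\veps$ is small. By (a) the sequence $(R_i)$ is equicontinuous, and by (c) it is not equibounded.

For $a\in\ell_\infty$, the series $T_a=\sum_ia_{s_i}R_i$ converges pointwise to an operator, by (a). Suppose that $a_s\neq0$ and fix $k\geq\sigma(1)$. For the infinitely many $i$ with $(k_i,s_i)=(k,s)$, properties (b) and (c) give
\[\|T_ax_i\|_{l(k)}\geq\big(i|a_s|-\|a\|_\infty\big)M_i.\]
Thus $T_a(U_k)$ is unbounded for every $k\geq\sigma(1)$, and $T_a\notin LB(E,F)$.
\end{proof}

Conversely, (B) implies that every equicontinuous set of rank one operators is equibounded: apply it to a map $\sigma$ for which $\|\cdot\|_{\sigma(j),j}$ is bounded on the set for each $j$. Hence (B) does not depend on the choice of the seminorms.

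\begin{lemma}\label{lem:BS}
Condition {\rm (B)} implies condition {\rm (S)}.
\end{lemma}

\begin{proof}
Suppose that (S) fails at $p$. For each $n\geq p$, let $l_n$ and $m_n\geq p$ be indices for which no pair $(j,C)$ works. Choose a nondecreasing $\sigma$ with $\sigma(1)\geq p$ and $\sigma(n)\geq m_n$ for $n\geq p$. Let $k$ be given by (B), put $n=\max(k,p)$, and let $N,C$ correspond to $l=l_n$. Separating the indices $j\leq n$ from the indices $j>n$, we get for $f\in E'_p$
\[\|y\|_{l_n}\|f\|_n^*\leq C\max\big(\|y\|_n\|f\|_p^*,\ \|y\|_N\|f\|_{m_n}^*\big).\]
This contradicts the choice of $l_n$ and $m_n$.
\end{proof}

Two standard facts will turn inequalities into decompositions. We write $|g|_A=\sup_{z\in A}|g(z)|$, and $A^\circ$ for the polar of $A$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}[(a)]
\item Let $A,A',W$ be absolutely convex subsets of a Fr\'echet space, $W$ being a neighbourhood of zero. If $|g|_{A'}\leq\max(|g|_A,|g|_W)$ for every continuous functional $g$ for which the right-hand side is finite, then $A'\subset A+2W$.
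\item If $\|y\|_l\leq\max(a\|y\|_p,b\|y\|_j)$ for all $y\in F$, then $V_l^\circ\subset aV_p^\circ+bV_j^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the bipolar theorem gives $A'\subset\overline{A+W}\subset A+2W$. For (b), extend a functional from the diagonal to $F\times F$, normed by $a\|y\|_p+b\|y'\|_j$.
\end{proof}

\section{Rank one operators under the splitting condition}

We use sequences indexed by an integer $\nu$, which is left out of the notation. Limits are taken as $\nu\to+\infty$. The relation $u\lesssim v$ means that $u\leq Cv$ for all large $\nu$. Here $C$ and the threshold may depend on indices of seminorms, but not on a vector over which the inequality is quantified.

\begin{proposition}\label{prop:main}
Assume that $E$ is not a prequojection and that $(E,F)$ satisfies {\rm (S)}. Let $T\in L(E,F)$ be unbounded, with $\|Tx\|_p\leq\|x\|_p$ for all $p$ and $x$. After passing to a subsequence of the seminorms, the same in $E$ and in $F$, there is a nondecreasing map $\sigma$ with $\sigma(i)\geq i$ and with the following property. For every $N$, there are sequences $y$ in $F$ and $g$ in $F'_{\sigma(1)}$ such that $g(y)=1$ and
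\begin{equation}\label{eq:goal}
\|y\|_i\|g\|^*_{\sigma(i)}\to0,\qquad\frac{\|g\|^*_{\sigma(i)}}{\|T^*g\|_i^*}\to0\qquad(i=1,\dots,N).
\end{equation}
\end{proposition}

The essential point is that $\sigma$ does not depend on $N$. By rescaling $y$, it is enough to obtain \eqref{eq:goal} with $|g(y)|$ bounded below. Note that $\|T^*g\|_p^*\leq\|g\|_p^*$.

Condition (S) remains true when $n$ is increased. So, after passing to a subsequence, we may assume that for all $p,l$ and $m\geq p$ there are $j\geq l$ and $C\geq1$ with
\begin{equation}\label{eq:S}
\|y\|_l\|f\|_{p+1}^*\leq C\max\big(\|y\|_{p+1}\|f\|_p^*,\ \|y\|_j\|f\|_m^*\big)\qquad(y\in F,\ f\in E'_p).
\end{equation}
Since \eqref{eq:P} fails, we may also assume that
\begin{equation}\label{eq:N}
\sup_{f\in E'_1\setminus\{0\}}\frac{\|f\|_q^*}{\|f\|_{q+1}^*}=+\infty\qquad\text{for every }q.
\end{equation}
Both properties pass to further subsequences. We distinguish two cases, according to whether the following holds:
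\begin{equation}\label{eq:alt}
\forall p,m\ \exists C:\quad\big(\|T^*g\|_{p+2}^*\big)^2\leq C\|T^*g\|_p^*\|g\|_m^*\qquad(g\in F'_m,\ T^*g\in E'_p).
\end{equation}

\subsection{The infinite type case}
Assume that \eqref{eq:alt} fails. Then there are $p$, $m$ and a sequence $g_0$ in $F'_m$ such that
\[\|T^*g_0\|_{p+2}^*=1,\qquad h:=\|T^*g_0\|_p^*<+\infty,\qquad\rho:=1/\|g_0\|_m^*,\qquad h/\rho\to0.\]
We may suppose that $\rho\geq h\geq1$. We have $m>p+2$, since $\|g_0\|_{p+2}^*\geq1$. Call a sequence $t$ in $[1,+\infty)$ {\bf admissible} if for every $l$ there is $j$ such that
\[\|y\|_l\lesssim\max\big(h\|y\|_{p+1},\ t^{-1}\|y\|_j\big)\qquad(y\in F).\]
Inequality \eqref{eq:S} with $f=T^*g_0$ shows that $\rho$ is admissible. If $t$ is admissible and $1\leq t'\lesssim t$, then $t'$ is admissible. In particular $h$ and the constant sequences are admissible. Applying the definition twice, we see that a product of admissible sequences is admissible.

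\begin{lemma}\label{lem:adm}
For every $q$ and every admissible $t$, there is an admissible $t'$ such that $U_{q+1}\subset t^{-1}U_q+t'U_{q+2}$ for all $\nu$.
\end{lemma}

\begin{proof}
Let $t'$ be the supremum of $\|f\|_{q+1}^*/\|f\|_{q+2}^*$ over the nonzero $f\in E'_q$ with $\|f\|_q^*\leq2t\|f\|_{q+1}^*$, and let $t'=1$ if there is no such $f$. Applying \eqref{eq:S} to these functionals, we find for every $l'$ some $j$ and $C$, independent of $\nu$, with
\begin{equation}\label{eq:adm}
\|y\|_{l'}\leq C\max\big(t\|y\|_{q+1},\ (t')^{-1}\|y\|_j\big)\qquad(y\in F).
\end{equation}
If some term of $t'$ were infinite, $F$ would be normable and $T$ would be bounded. So $t'$ is finite. By its definition,
\[\|f\|_{q+1}^*\leq\max\big((2t)^{-1}\|f\|_q^*,\ t'\|f\|_{q+2}^*\big)\qquad(f\in E'_q),\]
and Lemma \ref{lem:dual}(a) gives the inclusion.

It remains to check admissibility, and we may take $l\geq q+1$. Since $t\rho$ is admissible, there is $l'$ with $\|y\|_l\lesssim\max(h\|y\|_{p+1},(t\rho)^{-1}\|y\|_{l'})$. Inserting \eqref{eq:adm}, we get
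\[\|y\|_l\lesssim\max\big(h\|y\|_{p+1},\ \rho^{-1}\|y\|_l,\ (t')^{-1}\|y\|_j\big).\]
As $\rho\to+\infty$, the middle term can be dropped.
\end{proof}

We first build a sequence $x$ in $E$ all of whose seminorms have admissible growth. Choose $x_{p+2}\in U_{p+2}$ with $|g_0(Tx_{p+2})|\geq1/2$, and put $t_{p+2}=1$. Suppose that $x_q\in t_qU_q$ with $t_q$ admissible. Lemma \ref{lem:adm}, applied to the index $q-1$ and the sequence $2^qht_q$, gives an admissible $t_{q+1}$ and $x_{q+1}\in t_{q+1}U_{q+1}$ such that
\[\|x_{q+1}-x_q\|_{q-1}\leq2^{-q}h^{-1}.\]
For each $\nu$, the vectors $x_q$ converge as $q\to+\infty$ to some $x\in E$, and $\|x-x_q\|_{q-1}\leq1/(4h)$ for all $q\geq p+2$. Therefore
\begin{equation}\label{eq:x}
|g_0(Tx)|\geq1/4,\qquad\|x\|_{p+1}\leq2,\qquad\|x\|_{q-1}\leq2t_q\quad(q\geq p+2).
\end{equation}
In particular $s_i=\max(1,\|x\|_i)$ is admissible for every $i\geq1$. We put $s_0=1$.

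Next we correct $g_0$ so that its norms decrease fast enough. Put $\sigma(0)=m$. Suppose that $\sigma(i-1)$ and $g_{i-1}$ are defined, with $\|g_{i-1}\|^*_{\sigma(i-1)}\lesssim1/(\rho s_{i-1})$. By the admissibility of $s_i$ and Lemma \ref{lem:dual}(b), there are $\sigma(i)>\sigma(i-1)$ and a decomposition $g_{i-1}=e_i+g_i$ with
\[\|e_i\|_{p+1}^*\lesssim\frac h{\rho s_{i-1}},\qquad\|g_i\|^*_{\sigma(i)}\lesssim\frac1{\rho s_i}.\]
This defines $\sigma$. Given $N$, let $g=g_N$ and $y=Tx$. For $i\leq N$ we have $g=g_i-\sum_{i<i'\leq N}e_{i'}$. Since $s_i$ is nondecreasing in $i$,
\[\|x\|_i\|g\|^*_{\sigma(i)}\lesssim h/\rho\to0\qquad(1\leq i\leq N).\]
Moreover $\|g-g_0\|_{p+1}^*\lesssim h/\rho$, so \eqref{eq:x} gives $|g(y)|\geq1/8$ for large $\nu$. Finally $\|y\|_i\leq\|x\|_i$ and $1/\|T^*g\|_i^*\leq8\|x\|_i$. This proves \eqref{eq:goal} in the first case.

\subsection{The finite type case}
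Assume now that \eqref{eq:alt} holds. Iterating it four times and keeping every eighth seminorm, we may suppose that for all $p,m$ there is $C$ with
\begin{equation}\label{eq:Om}
\|T^*g\|_{p+1}^*\leq C\big(\|T^*g\|_p^*\big)^{1/16}\big(\|g\|_m^*\big)^{15/16}\qquad(g\in F'_m,\ T^*g\in E'_p).
\end{equation}
Since $u^{1/16}v^{15/16}\leq\max(r^{-15}u,rv)$, Lemma \ref{lem:dual}(a) yields, with another constant depending only on $p$ and $m$,
\begin{equation}\label{eq:Omv}
T(U_{p+1})\subset C\big(r^{-15}T(U_p)+rV_m\big)\qquad(r>0).
\end{equation}

This time we shall start from a seminorm of high index and go down. The first lemma provides the starting point.

\begin{lemma}\label{lem:start}
For every $p\geq2$ there is $l\geq p+2$ such that, for every $m\geq l$, there is no constant $C$ with
\begin{equation}\label{eq:interp}
\|Tx\|_l\leq C\|x\|_p^{1/6}\|Tx\|_m^{5/6}\qquad(x\in E).
\end{equation}
\end{lemma}

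\begin{proof}
Suppose that this fails for some $p$, and fix an index $l'$. By \eqref{eq:S} for the indices $1,l',3$ and by \eqref{eq:N}, there is $l\geq\max(l',p+2)$ such that, for every $\veps>0$ and some $C_\veps$,
\begin{equation}\label{eq:clos}
\|y\|_{l'}\leq C_\veps\|y\|_2+\veps\|y\|_l\qquad(y\in F).
\end{equation}
Choose $m\geq l$ for which \eqref{eq:interp} holds, and let $x\in U_{p+1}$. By \eqref{eq:Omv} there are $x_n\in E$, $n\geq0$, with
\[\|x_n\|_p\leq C2^{-15n},\qquad\|T(x-x_n)\|_m\leq C2^n.\]
Then \eqref{eq:interp} gives $\|T(x_{n+1}-x_n)\|_l\leq C'2^{-5n/3}$. Hence $\|T(x-x_n)\|_l\leq C''$, with $C''$ independent of $x$ and $n$. The sequence $(Tx_n)$ is thus bounded for $\|\cdot\|_l$, and it tends to zero for $\|\cdot\|_2$. By \eqref{eq:clos} it tends to zero for $\|\cdot\|_{l'}$, so $\|Tx\|_{l'}\leq C''$. As $l'$ is arbitrary, $T(U_{p+1})$ is bounded, a contradiction.
\end{proof}

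The second lemma says that, when the index is lowered, the same factor $h$ is gained on vectors and lost on functionals.

\begin{lemma}\label{lem:step}
For all $p,l$ there is $j=j(p,l)$ with the following property. For every $m$ there is $C$ such that, for every $r\geq1$, some $h\geq r$ satisfies
\begin{align}
T(U_{p+1})&\subset C\big(h^{-1}T(U_p)+r^2V_m\big),\label{eq:stepa}\\
V_l^\circ&\subset C\big(hV_{p+1}^\circ+r^{-1}V_j^\circ\big).\label{eq:stepb}
\end{align}
\end{lemma}

\begin{proof}
Let $j$ be given by \eqref{eq:S} for the indices $p,l,p+2$. Put
\[h_0=\inf\left\{\frac{\|f\|_p^*}{\|f\|_{p+1}^*}:\ f\in E'_p\setminus\{0\},\ \|f\|_{p+1}^*\geq r\|f\|_{p+2}^*\right\},\]
which is finite by \eqref{eq:N}, and let $h=\max(h_0,r)$. Inequality \eqref{eq:S} gives $\|y\|_l\leq C\max(h\|y\|_{p+1},r^{-1}\|y\|_j)$, and \eqref{eq:stepb} follows from Lemma \ref{lem:dual}(b).

If $h=r$, then \eqref{eq:stepa} follows from \eqref{eq:Omv}. Suppose that $h=h_0$, and let $g\in F'_m$ be such that $f=T^*g\in E'_p$. By the definition of $h_0$ and by \eqref{eq:Om}, either $\|f\|_{p+1}^*\leq h^{-1}\|f\|_p^*$ or
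\[\|f\|_{p+1}^*<r\|f\|_{p+2}^*\leq Cr\big(\|f\|_{p+1}^*\big)^{1/16}\big(\|g\|_m^*\big)^{15/16}.\]
In the second case $\|f\|_{p+1}^*\leq(Cr)^{16/15}\|g\|_m^*$. So in both cases
\[\|T^*g\|_{p+1}^*\leq\max\big(h^{-1}\|T^*g\|_p^*,\ C^{16/15}r^2\|g\|_m^*\big),\]
and Lemma \ref{lem:dual}(a) gives \eqref{eq:stepa}.
\end{proof}

For $i\geq1$, let $l_i\geq2i+2$ be given by Lemma \ref{lem:start} for $p=2i$. Put $j_i=j(2i-1,l_i)$ and
\[\sigma(i)=\max(l_1,\dots,l_i,j_1,\dots,j_i).\]
Fix $N$ and let $m=\sigma(N)$. We construct, for $i=N,N-1,\dots,1$, sequences $x_i$ in $E$, $g_i$ in $F'$ and $t_i$ in $[1,+\infty)$ such that
\begin{enumerate}[(a)]
\item $t_N\to+\infty$, $\|Tx_N\|_m=1$ and $g_N(Tx_N)=1$;
\item $\|x_i\|_{2i}\lesssim t_i^{-6}$ and $\|g_i\|^*_{l_i}\lesssim t_i$;
\item for $i\geq2$, we have $t_{i-1}\geq t_i^3$ and
\[\|T(x_i-x_{i-1})\|_m\lesssim t_i^{-3/2},\qquad\|g_i-g_{i-1}\|^*_{j_i}\lesssim t_i^{-1}.\]
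\end{enumerate}

By Lemma \ref{lem:start} there is a sequence $x_N$ with $\|Tx_N\|_m=1$ and $\|Tx_N\|_{l_N}\geq\nu\|x_N\|_{2N}^{1/6}$. Note that $\|x_N\|_{2N}\geq\|Tx_N\|_{2N}>0$, and put $t_N=\|x_N\|_{2N}^{-1/6}$. Then $\nu/t_N\leq\|Tx_N\|_{l_N}\leq1$. So $t_N\to+\infty$, and the Hahn--Banach theorem gives $g_N$ with $g_N(Tx_N)=1$ and $\|g_N\|^*_{l_N}\leq t_N$.

Suppose that $x_i,g_i,t_i$ are constructed, with $i\geq2$. Apply Lemma \ref{lem:step} with $p=2i-1$, $l=l_i$ and $r=t_i^2$, and put $t_{i-1}=ht_i\geq t_i^3$. By \eqref{eq:stepb} there is $g_{i-1}$ with
\[\|g_{i-1}\|^*_{l_{i-1}}\leq\|g_{i-1}\|^*_{2i}\lesssim t_{i-1},\qquad\|g_i-g_{i-1}\|^*_{j_i}\lesssim t_i^{-1}.\]
By \eqref{eq:stepa} there is $x'$ with
\[\|x'\|_{2i-1}\lesssim h^{-1}t_i^{-6}\leq t_{i-1}^{-1},\qquad\|T(x_i-x')\|_m\lesssim t_i^{-2}.\]
We then apply \eqref{eq:Omv} to $x'$, with $p=2i-2$ and $r=t_{i-1}^{1/2}$. This gives $x_{i-1}$ with
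\[\|x_{i-1}\|_{2i-2}\lesssim t_{i-1}^{-17/2},\qquad\|T(x'-x_{i-1})\|_m\lesssim t_{i-1}^{-1/2}\leq t_i^{-3/2}.\]
Thus (b) and (c) hold, and the construction is complete.

Let $y=Tx_1$ and $g=g_1$. Since $t_1\geq\dots\geq t_N$, summing the estimates in (c) gives, for $1\leq i\leq N$,
\[\|y-Tx_i\|_m\lesssim t_i^{-3/2},\qquad\|Tx_i-Tx_N\|_m\lesssim t_N^{-3/2},\qquad\|g-g_i\|^*_{\sigma(i)}\lesssim t_i^{-1}.\]
Together with (b), this yields
\begin{equation}\label{eq:final}
\|y\|_i\lesssim t_i^{-3/2},\qquad\|g\|^*_{\sigma(i)}\lesssim t_i,
\end{equation}
which proves the first half of \eqref{eq:goal}. Recalling that $m=\sigma(N)$, we also get
\[|g(Tx_i)-1|\leq\|g\|_m^*\|Tx_i-Tx_N\|_m+\|g-g_N\|_m^*\lesssim t_N^{-1/2}.\]
For $i=1$ this shows that $g(y)\to1$. For general $i$ it gives, with (b),
\[\|T^*g\|_i^*\geq\|T^*g\|_{2i}^*\gtrsim t_i^6.\]
By \eqref{eq:final}, the second half of \eqref{eq:goal} follows. This ends the proof of Proposition \ref{prop:main}.\qed

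\section{Few operators, complemented subspaces and chaos}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{lem:bumps}. Assume (B), and suppose that some $T\in L(E,F)$ is unbounded. Since (B) does not depend on the seminorms, we may renumber those of $E$ so that $\|Tx\|_p\leq\|x\|_p$. By Lemma \ref{lem:BS}, Proposition \ref{prop:main} applies and gives a map $\sigma$.

Let $k$ be associated with $\sigma$ by (B); we may take $k\geq\sigma(1)$. Let $N\geq k$ and $C$ correspond to $l=\sigma(k)$, and let $y,g$ be the sequences given by the proposition for this $N$. Then $T^*g\in E'_{\sigma(1)}$. Since $g(y)=1$,
\[\frac{\|T^*g\|_k^*}{\|g\|^*_{\sigma(k)}}\leq\|y\|_{\sigma(k)}\|T^*g\|_k^*\leq C\max_{j\leq N}\|y\|_j\|g\|^*_{\sigma(j)}.\]
By \eqref{eq:goal}, the left-hand side tends to infinity and the right-hand side tends to zero, a contradiction.
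\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
If $X$ has no continuous norm, it contains a complemented copy of $\omega$ by the theorem of Bessaga and Pe\l czy\'nski \cite{BP}. Split the coordinates of $\omega$ into infinitely many infinite sets. A nontrivial linear combination of the corresponding projections is a nonzero multiple of the identity on some copy of $\omega$, so it is not bounded. This contradicts the assumption, so $X$ has a continuous norm.

If $X$ were not a prequojection, Theorem \ref{thm:pairs} with $E=F=X$ would show that the identity is bounded. Then $X$ would be normable, hence a prequojection.
\end{proof}

For the corollaries we need a known property of prequojections. We derive it from \eqref{eq:P} for completeness.

\begin{lemma}\label{lem:refl}
A reflexive prequojection $X$ with a continuous norm is normable.
\end{lemma}

\begin{proof}
We may assume that the seminorms are norms and that \eqref{eq:P} holds with $q=p+1$. By Lemma \ref{lem:dual}(a), there are constants $C_n$ such that $U_n\subset C_nU_{n+1}+\delta U_{n-1}$ for all $n\geq2$ and $\delta>0$. Put $c_2=1$, $c_{n+1}=C_nc_n$ and
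\[B=\{z\in X:\ \|z\|_{n-1}\leq c_n+1\text{ for all }n\geq2\}.\]
Let $x_2\in U_2$ and $\veps\in(0,1)$. Choose successively $x_{n+1}\in c_{n+1}U_{n+1}$ with $\|x_{n+1}-x_n\|_{n-1}\leq\veps2^{-n}$. The limit $z$ of $(x_n)$ belongs to $B$ and $\|z-x_2\|_1\leq\veps$. So $U_2$ lies in the $\|\cdot\|_1$-closure of $B$. But $B$ is weakly compact in $X$, hence weakly compact, and therefore closed, in the normed space $(X,\|\cdot\|_1)$. Thus $U_2\subset B$, and $X$ is normable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:montel}]
The first assertion follows from Theorem \ref{thm:few} and Lemma \ref{lem:refl}. The second is a special case, since an infinite-dimensional Fr\'echet--Montel space is reflexive and not normable, and compact operators are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compl}]
The identity of $X$ is unbounded. Let $\sigma$ be given by Proposition \ref{prop:main} for $T=I$, and put $q=\sigma(1)$. We construct a biorthogonal system $(u_i,u_i^*)_{i\geq1}$ with $u_i^*\in X'_q$ and
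\begin{equation}\label{eq:bio}
\|u_i\|_j\|u_i^*\|^*_{\sigma(j)}\leq2^{-i}\qquad(q\leq j\leq i).
\end{equation}
Suppose that the first $i-1$ pairs are chosen, and let $Q=I-\sum_{i'<i}u_{i'}^*\otimes u_{i'}$. This projection is continuous for each of the norms $\|\cdot\|_j$, $j\geq q$. Take the sequences $y,g$ of the proposition for $N=\max(i,q)$. For $i'<i$,
\[|g(u_{i'})u_{i'}^*(y)|\lesssim\|g\|^*_{\sigma(q)}\|y\|_q\to0,\]
so that $g(Qy)\to1$. Moreover $\|Qy\|_j\|Q^*g\|^*_{\sigma(j)}\to0$ for $q\leq j\leq N$. Hence $u_i=Qy$ and $u_i^*=Q^*g/g(Qy)$ are suitable when $\nu$ is large enough.

By \eqref{eq:bio}, for every $j\geq q$ there is $C_j$ such that
\[\sum_i|u_i^*(x)|\,\|u_i\|_j\leq C_j\|x\|_{\sigma(j)}\qquad(x\in X).\]
Therefore $P=\sum_iu_i^*\otimes u_i$ is a continuous projection, and its range is isomorphic to the K\"othe space of order $1$ with matrix $(\|u_i\|_j)$. Since $u_i^*(u_i)=1$, \eqref{eq:bio} also gives $\|u_i\|_j\leq2^{-i}\|u_i\|_{\sigma(j)}$ for $i\geq j\geq q$. This K\"othe space is thus nuclear, by the Grothendieck--Pietsch criterion (see \cite{MV}).
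\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chaos}]
With the notation of the previous proof, $\ker P$ (if it is nonzero) and the lines $\mathbb Cu_i$ form an unconditional Schauder decomposition of $X$. So the theorem of \cite{DFGP} stated in the introduction applies. An infinite-dimensional nuclear Fr\'echet space with a continuous norm is separable, and it is not a prequojection by Lemma \ref{lem:refl}. It satisfies (S) when $\Ext^1(X,X)=0$, by \cite{V87}.
\end{proof}

\end{document}
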